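\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,a4}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newtheorem{propo}{Proposition}[section]
\newtheorem{lemma}[propo]{Lemma}

\begin{document}
\title{Sharp conditions for the commutative limit of the $O(D)$-equivariant fuzzy spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Fiore and Pisacane obtained $O(D)$-equivariant fuzzy spheres $S^d_\Lambda$, $d=D-1$, by confining a quantum particle in a potential well of stiffness $k$ and discarding the angular momenta above $\Lambda$. We study when the fuzzy analog $\hat f_\Lambda$ of a function $f$ on $S^d$ converges strongly to multiplication by $f$. On the circle this happens for all bounded $f$ if and only if $k\gtrsim\Lambda^3$. For $d\ge2$, contrary to the published statement, no choice of $k$ gives convergence for all continuous $f$. We prove two sharp replacements, valid in every dimension $d\ge2$. First, if $k\gtrsim\Lambda^3$, convergence holds for all functions with modulus of continuity $\omega$ if and only if $\int_0^1\omega(\delta)^2d\delta/\delta<\infty$. Second, after the $M\le\Lambda/2$ highest levels of $\hat f_\Lambda$ are projected out, convergence holds for all bounded $f$ if and only if $k\gtrsim\Lambda^3$ and $M\gtrsim\Lambda^{1/3}$. Both follow from two-sided norm estimates; in particular, the map $f\mapsto\hat f_\Lambda$ has norm of order $\sqrt{\log\Lambda}$ when $k\gtrsim\Lambda^3$.
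\end{abstract}

\section{Introduction}

A fuzzy space approximates a manifold by a sequence of matrix algebras on which the continuous symmetries still act. The standard example is the fuzzy sphere of Madore and Hoppe \cite{Mad,Hop}. Fiore and Pisacane \cite{FP} derived a different one, together with a fuzzy circle, from ordinary quantum mechanics. They trap a particle near the unit sphere of $\RR^D$ by a radial potential with $V''(1)=4k$, and impose an energy cutoff which leaves only the angular momenta $l\le\Lambda$ and no radial excitations. This requires $k\gtrsim\Lambda^4$. The projected coordinates $\overline x^i$ do not commute, and the model is equivariant under all of $O(D)$. The construction was extended to every dimension by Pisacane \cite{Pis}, and simplified and completed by Fiore \cite{Fio}; see also the reviews \cite{FP2,Fio2}.

Replacing the coordinates by the $\overline x^i$ in the harmonic expansion of a function $f$ gives an operator $\hat f_\Lambda$. These operators form the space ${\cal C}_\Lambda$ of fuzzy functions. The commutative limit is expressed in Propositions 3.3 and 4.3 of \cite{FP}, which assert that $\hat f_\Lambda\to f$ and $\hat f_\Lambda\hat g_\Lambda\to fg$ strongly for all bounded $f,g$, provided that
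\be\label{old}
k\ge2\Lambda(\Lambda+1)(2\Lambda+1)^2\quad(d=1),\qquad
k\ge2^{3\Lambda+3}\Lambda^{\Lambda+5}(\Lambda+1)\quad(d=2).
\ee
The authors expected the second condition to be far from optimal. A statement of the same kind for $d\ge3$ is given in \cite{Pis}, and the strong approximation of continuous functions is taken up again in \cite{Fio}. We know of no necessary conditions in the literature.

Here we obtain conditions that are necessary and sufficient. On the circle we compute the norm of $f\mapsto\hat f_\Lambda$ exactly, and find that the right condition is $k\gtrsim\Lambda^3$. For $d\ge2$ there is a second obstruction, which is caused by the cutoff and persists even for $k=\infty$. We exhibit a continuous function that is not the limit of any sequence taken from the spaces ${\cal C}_\Lambda$. Thus Proposition 4.3 of \cite{FP} does not hold as stated; the gap in its proof is identified in section \ref{obstr}. We then measure the obstruction. For $k\gtrsim\Lambda^3$, the largest value of $\|\hat f_\Lambda\|^2$ over the functions with modulus of continuity $\omega$ is of order
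$$
1+\int_{1/\Lambda}^1\omega(\delta)^2\,\frac{d\delta}\delta .
$$
So the conclusion of \cite{FP} holds on such a class exactly when the square-Dini integral is finite. In particular it holds for all H\"older functions, in every dimension, with $k\gtrsim\Lambda^3$ in place of (\ref{old}). It also holds for all bounded functions once the $M$ highest levels are projected out, if and only if $k\gtrsim\Lambda^3$ and $M\gtrsim\Lambda^{1/3}$.

We start from the expansion of a product of coordinates over sequences of angular momenta, used in the appendix of \cite{FP}. For harmonic polynomials this expansion turns out to be an average over an explicit Markov chain, killed at the cutoff. A quadratic function of the chain has linear regressions, as for the chains that Bryc and Matysiak \cite{BM} build from Wilson's $6j$ laws. The operator estimates are modelled on paraproducts \cite{CM}, and use a commutator inequality of the type studied by Nazarov and Peller \cite{NP}. We prove the versions that we need.

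Section \ref{genset} fixes the notation and shows that $k\gtrsim\Lambda^3$ is necessary. Section \ref{circle} deals with $D=2$ and section \ref{spheres} with $D\ge3$. We comment on the results in section \ref{concl}. The longer proofs are in the Appendix (section \ref{app}).

\section{General setting}\label{genset}

We give $S^d\subset\RR^D$ its invariant probability measure and denote the Cartesian coordinates on it by $t^1,\dots,t^D$. Let $V_l$ be the space of spherical harmonics of degree $l$, let $\Pi_l$ be the projection of ${\cal L}^2(S^d)$ on $V_l$, and put $f_l:=\Pi_lf$, $P_\Lambda:=\sum_{l\le\Lambda}\Pi_l$. We identify an element of $B(S^d)$, the algebra of bounded measurable functions, with its multiplication operator.

The states below the cutoff are identified with $P_\Lambda{\cal L}^2(S^d)$. As in \cite{FP}, the model is defined by the leading-order expressions of the projected coordinates:
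\be\label{defx}
\overline x^i:=\sum_{l=1}^\Lambda c_l\left(\Pi_lt^i\Pi_{l-1}+\Pi_{l-1}t^i\Pi_l\right),\qquad
c_l:=\sqrt{1+\frac{l(l+d-2)+\beta}k}.
\ee
Here $\beta=0$ for $d=1,2$. For $d\ge3$ we allow any fixed $\beta\ge0$, since the conventions of \cite{Pis,Fio} differ. The sequence $k=k(\Lambda)\in(0,\infty]$ is arbitrary. We define $c_l$ by (\ref{defx}) also for $l>\Lambda$.

An element $h\in V_j$ is the restriction of a homogeneous harmonic polynomial. Its fuzzy analog $\hat h$ is obtained by substituting the $\overline x^i$ in this polynomial, with complete symmetrization and with $\hat1:=P_\Lambda$. The powers $(\zeta\cdot t)^j$ with $\zeta\in\CC^D$, $\zeta\cdot\zeta=0$ span $V_j$, and their fuzzy analogs are $(\zeta\cdot\overline x)^j$. For $f\in B(S^d)$ and an integer $0\le M\le\Lambda/2$ we set
\be
\hat f_\Lambda:=\sum_{j=0}^{2\Lambda}\widehat{f_j},\qquad
\hat f_{\Lambda,M}:=P_{\Lambda-M}\hat f_\Lambda P_{\Lambda-M},\qquad
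Q_{\Lambda,M}:=\sup_{\|f\|_\infty\le1}\|\hat f_{\Lambda,M}\| .
\ee
These maps are $O(D)$-equivariant, and ${\cal C}_\Lambda$ is the range of the first. The value of $Q_{\Lambda,M}$ is unchanged if the supremum is restricted to continuous $f$. Hence, by the uniform boundedness principle, strong convergence of $\hat f_{\Lambda,M}$ for all continuous $f$ forces $Q_{\Lambda,M}$ to stay bounded.

This already restricts $k$. Let $z:=t^1+it^2$, $m:=\lfloor\Lambda/4\rfloor$ and $f:=z^m$. Then $\hat f_{\Lambda,M}z^m=c_{m+1}\cdots c_{2m}z^{2m}$. Since $\|z^m\|^2=m!/(D/2)_m$, the ratio $\|z^{2m}\|/\|z^m\|$ is bounded below, and therefore
\be\label{kneeded}
Q_{\Lambda,M}\ge c\,(1+m^2/k)^{m/2}\ge c\,(1+m^3/k)^{1/2}.
\ee
So convergence for all continuous functions requires $\liminf k/\Lambda^3>0$.

The letters $c,C$ denote positive constants, and $X\asymp Y$ means $cY\le X\le CY$. The constants may depend on $d$, $\beta$ and, when we assume $k\ge\kappa\Lambda^3$, on $\kappa>0$.

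\section{$D=2$: the fuzzy circle}\label{circle}

Let $a_n$ be the Fourier coefficients of $f$, and put $\sigma_n:=\mathrm{sgn}(n)\sum_{l=1}^{|n|}\log c_l$. In the orthonormal basis $z^n$, $|n|\le\Lambda$, we have
\be\label{circ}
\langle z^n,\hat f_\Lambda z^m\rangle=a_{n-m}\,e^{|\sigma_n-\sigma_m|}.
\ee
Let $T:=2\sigma_\Lambda$. If $T=0$ then $\hat f_\Lambda=P_\Lambda fP_\Lambda$. Otherwise, for $|x|\le T$,
$$
e^{|x|}=\sum_{r\in\ZZ}b_re^{i\pi rx/T},\qquad b_r=\frac{T\,[(-1)^re^T-1]}{T^2+\pi^2r^2},\qquad
\sum_r|b_r|=\sum_r(-1)^rb_r=e^T .
$$
Hence $\hat f_\Lambda=\sum_rb_rU^rP_\Lambda fP_\Lambda U^{-r}$, with the unitary $Uz^n:=e^{i\pi\sigma_n/T}z^n$. It follows that $\|\hat f_\Lambda\|\le e^T\|f\|_\infty$, and equality holds for $f=z^{2\Lambda}$. The number $e^T=\prod_{l\le\Lambda}c_l^2$ stays bounded exactly when $\Lambda^3/k$ does. In that case (\ref{circ}) and dominated convergence give $\hat f_\Lambda z^m\to fz^m$ for every $m$. Since the norms are bounded, the convergence is strong and passes to products. This proves

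\begin{propo}\label{Pcircle}
For $d=1$ one has $Q_{\Lambda,0}=\prod_{l=1}^\Lambda\big[1+l(l-1)/k\big]$. The strong limit $\hat f_\Lambda\to f$ holds for all $f\in B(S^1)$, or for all $f\in C(S^1)$, if and only if $\liminf k/\Lambda^3>0$. In that case also $\hat f_\Lambda\hat g_\Lambda\to fg$ strongly for all $f,g\in B(S^1)$.
\end{propo}

\section{$D\ge3$: the fuzzy spheres}\label{spheres}

From now on $d\ge2$, $N:=\Lambda+1$ and $\nu_l:=l+(d-1)/2$.

\subsection{Realization of the fuzzy functions through random paths}\label{paths}

We call a triple $(j,l,l')$ \emph{admissible} if $p:=(j+l'-l)/2$, $q:=(j+l-l')/2$ and $l-q$ are nonnegative integers. Consider the paths $\gamma=(\gamma_0,\dots,\gamma_j)$ from $l$ to $l'$ with steps $\pm1$. They have $p$ upward and $q$ downward steps, so they never go below $0$. With $\nu=\nu_l$, $\nu'=\nu_{l'}$,
\be\label{Z}
Z_j(l,l'):=\sum_\gamma\prod_{s=1}^j\frac N{2\sqrt{\nu_{\gamma_{s-1}}\nu_{\gamma_s}}}
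=\Big(\frac N2\Big)^j\sqrt{\nu\nu'}\binom jp\frac{\Gamma(\nu-q)}{\Gamma(\nu+p+1)}.
\ee
This follows by induction on $j$, because the paths that start upwards and downwards contribute, respectively, the following fractions of the right-hand side:
\be\label{trans}
\frac{p(\nu-q)}{j\nu}=\frac{1-\vartheta}2,\qquad\frac{q(\nu+p)}{j\nu}=\frac{1+\vartheta}2,\qquad
\vartheta:=\frac{j^2+\nu^2-\nu'^2}{2j\nu}.
\ee
We give each path a probability proportional to its term in (\ref{Z}), that is, to $\prod_s\nu_{\gamma_s}^{-1}$. This is a Markov chain with transition probabilities (\ref{trans}), where $\nu$ refers to the current position and $j$ to the number of remaining steps. Time reversal exchanges $l$ and $l'$.

Let $W(\gamma)$ be the product, over the steps of $\gamma$, of the factor $c_h$ for a step between $h-1$ and $h$. We say that $\gamma$ \emph{hits} at time $s$ if $\gamma_s=N$. For $l,l'\le N$ define
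\be
v_j(l,l'):=\EE[W],\qquad w_j(l,l'):=\EE[W;\ \gamma\mbox{ never hits}].
\ee
Both are real and symmetric in $l,l'$. If $k\ge\kappa\Lambda^3$ then $1\le W\le C$. For a function $m$ on admissible triples put
$$
\Op(m)f:=\sum_{l,l'\le\Lambda}\sum_jm_j(l,l')\,\Pi_{l'}f_j\Pi_l .
$$

\begin{propo}\label{Ppath}
$P_\Lambda fP_\Lambda=\Op(1)f$ and $\hat f_\Lambda=\Op(w)f$.
\end{propo}

\begin{proof}
It suffices to take $f=(\zeta\cdot t)^j$ with $\zeta\cdot\zeta=0$. For a homogeneous harmonic polynomial $h$ of degree $l$, put $\partial h:=\zeta\cdot\nabla h$ and $Uh:=2\nu_l(\zeta\cdot x)h-|x|^2\partial h$. These are harmonic of degrees $l-1$ and $l+1$, and $(\zeta\cdot t)h=(U+\partial)h/2\nu_l$ on the sphere. Since $\zeta\cdot\zeta=0$,
$$
\partial Uh=2\nu_{l-1}(\zeta\cdot x)\partial h-|x|^2\partial^2h=U\partial h .
$$
Hence $\Pi_{l'}(\zeta\cdot t)^j\Pi_l$ vanishes unless the triple is admissible, and then it equals $\sum_\gamma\prod_{s<j}(2\nu_{\gamma_s})^{-1}\,U^p\partial^q\,\Pi_l$. For $(\zeta\cdot\overline x)^j$ the paths that hit are omitted and the others are multiplied by $W$.
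\end{proof}

\subsection{An obstruction at the cutoff}\label{obstr}

The proof of Proposition 4.3 of \cite{FP} bounds $|1-\prod c_l|$ by $(1+\Lambda^2/k)^{j/2}-1$ along every path. With the convention $c_{\Lambda+1}=0$ used there, this fails for the paths that hit. Their contribution is not small. Assume $k/\Lambda^2\to\infty$ and fix $n,j$ with $j-n\in2\NN_0$. As $\Lambda\to\infty$, the paths of length $j$ from $\Lambda-n$ to $\Lambda$ become equally likely and $W\to1$. By the reflection principle (the ballot theorem),
\be\label{ballot}
w_j(\Lambda-n,\Lambda)\longrightarrow1-\binom j{q-1}\Big/\binom jq=\frac{2(n+1)}{j+n+2}.
\ee
This multiplier acts like a Riesz transform, and is unbounded on continuous functions. To state the consequence, write $z=t^1+it^2=\sqrt{1-\rho^2}\,e^{i\varphi}$, so that $\rho=0$ is a great circle. In appendix \ref{Acounter} we prove, using only Proposition \ref{Ppath} and (\ref{ballot}),

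\begin{propo}\label{Pcounter}
Let $k/\Lambda^2\to\infty$, and let $\chi\ge0$ be continuous, nonzero and supported in $[1,2]$. The continuous function
$$
f=\sum_{m\ge2}m^{-1/2}\,e^{i2^m\varphi}\,\chi(2^m\rho)
$$
is not the strong, or even the weak, limit of any sequence of operators taken from the spaces ${\cal C}_\Lambda$.
\end{propo}

\subsection{Norms of the fuzzy functions}\label{norms}

We measure the distance from the cutoff by the \emph{depths} $a:=N-l$, $b:=N-l'$, and write $w_j[a,b]:=w_j(l,l')$, and similarly for $v$ and $Z$. The letters $A,B,J$ denote numbers in $\{1,2,4,\dots\}$ with $A,B\le N$ and $J\le4N$. The \emph{box} $(A,B,J)$ is the set of admissible triples with
$$
A\le a<2A,\qquad B\le b<2B,\qquad J/2<j<2J .
$$
For a function $m$ on the box, $\|m\|_K$ denotes the infimum of the numbers $X$ with the following property: on each of the four parity classes of $(a,b)$ one has $m=F(a/A,b/B,j/J)$ for some $F$ with $\|F\|_{C^K(\RR^3)}\le X$. For $A\le B$ put
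\be
\theta:=\max(B/J,\,J/N),\qquad\mu:=A\theta .
\ee
Roughly, $\theta$ is the drift of the path away from the cutoff, and $\mu$ decides whether a hit is likely. In appendices \ref{Asmooth}--\ref{Asymbol} we prove

\begin{propo}\label{Psymbol}
Let $k\ge\kappa\Lambda^3$. For every $K$, and on every box with $A\le B$,
$$
\|w\|_K\le C_K\min(1,\mu^{1/6}),\qquad\|w-v\|_K\le C_K\min(1,\mu^{-1/6}).
$$
\end{propo}

Thus the cutoff removes from the block $(A,B)$ of $\hat f_\Lambda$ the frequencies $AB<J<N/A$ of $f$. This window is empty when $A\ge N^{1/3}$.

By a \emph{modulus} we mean a positive, nondecreasing, concave function $\omega$ on $(0,\infty)$ with $\omega(1)=1$. Let $C^\omega$ be the Banach space of the $f\in B(S^d)$ for which
$$
\|f\|_\omega:=\|f\|_\infty+\sup_{x\ne y}\frac{|f(x)-f(y)|}{\omega(|x-y|)}<\infty .
$$
The choice $\omega\equiv1$ gives $B(S^d)$. Our main estimate, proved in appendices \ref{Asum}--\ref{Alower}, is

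\begin{propo}\label{Pnorm}
Let $d\ge2$ and $k\ge\kappa\Lambda^3$. Uniformly in $\Lambda\ge1$, in the modulus $\omega$ and in $0\le M\le\Lambda/2$,
\begin{align}
\sup_{\|f\|_\omega\le1}\|\hat f_\Lambda\|^2&\asymp1+\int_{1/\Lambda}^1\omega(\delta)^2\,\frac{d\delta}\delta,\label{normA}\\
Q_{\Lambda,M}^2&\asymp\log\Big(2+\frac\Lambda{(M+1)^3}\Big).\label{normB}
\end{align}
\end{propo}

\subsection{Convergence to multiplication operators on $S^d$}

Assume $k\ge\kappa\Lambda^3$, and let $f\in B(S^d)$, $\psi\in V_l$, $l\le\Lambda$. Put $w:=0$ for $l'>\Lambda$. At most $l+1$ values of $j$ contribute to each $l'$, so
$$
\|(\hat f_\Lambda-f)\psi\|^2\le(l+1)\sum_{j,l'}|w_j(l,l')-1|^2\,\|\Pi_{l'}(f_j\psi)\|^2 .
$$
Here $w$ is bounded and tends to $1$ pointwise, and $\sum_j\|f_j\psi\|^2\le\|\psi\|_\infty^2\|f\|_\infty^2$. Hence $\hat f_\Lambda\psi\to f\psi$, and so $\hat f_{\Lambda,M}\psi\to f\psi$ too. Consequently $\hat f_{\Lambda,M}\to f$ strongly if and only if the norms $\|\hat f_{\Lambda,M}\|$ stay bounded. Combining this with (\ref{kneeded}), Proposition \ref{Pnorm} and the uniform boundedness principle, we obtain the two convergence theorems.

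\begin{propo}\label{PDini}
Let $d\ge2$, $\liminf k/\Lambda^3>0$, and let $\omega$ be a modulus. Then $\hat f_\Lambda\to f$ strongly for all $f\in C^\omega$ if and only if
$$
\int_0^1\omega(\delta)^2\,\frac{d\delta}\delta<\infty .
$$
In that case also $\widehat{(fg)}_\Lambda\to fg$ and $\hat f_\Lambda\hat g_\Lambda\to fg$ strongly for all $f,g\in C^\omega$.
\end{propo}

\begin{propo}\label{Pmain}
Let $d\ge2$, and let $k(\Lambda)$ and $0\le M(\Lambda)\le\Lambda/2$ be arbitrary. Then $\hat f_{\Lambda,M}\to f$ strongly for all $f\in B(S^d)$, or for all $f\in C(S^d)$, if and only if
$$
\liminf_{\Lambda\to\infty}\frac k{\Lambda^3}>0\qquad\mbox{and}\qquad\liminf_{\Lambda\to\infty}\frac M{\Lambda^{1/3}}>0 .
$$
In that case also $\hat f_{\Lambda,M}\,\hat g_{\Lambda,M}\to fg$ strongly for all $f,g\in B(S^d)$.
\end{propo}

\section{Final remarks and conclusions}\label{concl}

The commutative limit involves two independent thresholds. The first, $k\gtrsim\Lambda^3$, controls the radial factors $c_l$ and is the same in all dimensions. It is weaker than the condition $k\gtrsim\Lambda^4$ under which the model is derived, so it puts no further restriction on the potential. The second appears only for $d\ge2$. A power of $\overline x^1+i\overline x^2$ changes the angular momentum monotonically on the circle, whereas on a sphere the corresponding paths can reach the cutoff and return. The resulting growth of the norms is confined to the highest $O(\Lambda^{1/3})$ levels, which hold a fraction $O(\Lambda^{-2/3})$ of the states.

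Proposition \ref{Pcounter} concerns the space ${\cal C}_\Lambda$, and shows that no other choice of the coefficients of the fuzzy harmonics removes the obstruction. It does not affect the algebraic results of \cite{FP,Pis,Fio}. Nor does it affect the convergence of the full algebra of observables, which contains $P_\Lambda fP_\Lambda$.

We have not treated the model in which the $c_l$ are computed from the exact radial eigenfunctions. We have also not determined the slowest growth of $k$ that suffices for a single class $C^\omega$ with $\omega(0^+)=0$.

\section{Appendix}\label{app}

From appendix \ref{Asmooth} on we assume that $k\ge\kappa\Lambda^3$ and that $N$ is large. For bounded $N$, Propositions \ref{Psymbol} and \ref{Pnorm} are trivial.

Fix a smooth nonincreasing $\Phi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For real $X\ge1$ put $S_Xf:=\sum_j\Phi(j/X)f_j$. Put also $S_{1/2}f:=f_0$ and $f^J:=S_Jf-S_{J/2}f$. We use three standard facts \cite[Chapters 2 and 4]{DX}.
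\begin{itemize}
\item[(F1)] If $m$ is smooth on $[0,\infty)$ and supported in $[0,4]$, then $\|\sum_jm(j/X)f_j\|_\infty\le C\|m\|_{C^{d+1}}\|f\|_\infty$. This follows by summation by parts from the boundedness of the Ces\`aro means of order $d$.
\item[(F2)] The kernel of $S_X$ is bounded by $C_nX^d(1+X|x-y|)^{-n}$ for every $n$. In particular $\|f-S_Xf\|_\infty\le C\omega(1/X)\|f\|_\omega$.
\item[(F3)] The derivatives of order $r$ of a polynomial $g$ of degree $n$ on $S^d$ are bounded by $C_rn^r\|g\|_\infty$.
\end{itemize}

\subsection{Proof of proposition \ref{Pcounter}}\label{Acounter}

For $g\in C(S^d)$, let $u_g$ be its harmonic extension to the ball, restricted to the disc bounded by the circle $\rho=0$. Define the continuous functionals
$$
{\cal B}_n(g):=\frac{n+1}\pi\int_0^1\!\!\int_0^{2\pi}u_g(re^{i\varphi})\,e^{-in\varphi}\,r^{n+1}\,d\varphi\,dr .
$$
Let $\psi_l:=z^l/\|z^l\|$. These states concentrate on the circle $\rho=0$. So for $h\in V_j$ the number $\langle\psi_\Lambda,h\psi_{\Lambda-n}\rangle$ tends to the $n$-th Fourier coefficient of $h$ on that circle, and ${\cal B}_n(h)$ is $2(n+1)/(j+n+2)$ times the same coefficient. By (\ref{ballot}), for every polynomial $g$,
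\be\label{berg}
\langle\psi_\Lambda,\hat g_\Lambda\psi_{\Lambda-n}\rangle\longrightarrow{\cal B}_n(g).
\ee

Suppose that $\hat g_\Lambda\to f$ weakly, where now $g$ depends on $\Lambda$. Then $\|\hat g_\Lambda\|\le C_*$ for some $C_*$. Since $\Pi_j\hat g_\Lambda1=c_1\cdots c_jg_j$ for $j\le\Lambda$, we also have $g_j\to f_j$ for each $j$. Let ${\cal K}_s$ be the average over rotations $O\in SO(D)$ with probability density proportional to $(D+\mathrm{tr}\,O)^s$. It preserves each $V_j$ and annihilates it for $j>s$, and ${\cal K}_sf\to f$ uniformly as $s\to\infty$. By equivariance $\|\widehat{({\cal K}_sg)}_\Lambda\|\le C_*$. Bessel's inequality and (\ref{berg}) give $\sum_n|{\cal B}_n({\cal K}_sf)|^2\le C_*^2$, and hence $\sum_n|{\cal B}_n(f)|^2\le C_*^2$.

On the other hand, the Poisson kernel at the point $r$ of the disc is
$$
(1-r^2)\big(1+r^2-2r\sqrt{1-\rho^2}\cos\varphi\big)^{-D/2}=(1-r^2)\,\Theta\,|1-\tau e^{i\varphi}|^{-D},
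$$
where $\Theta\asymp1$ and $0\le\tau<1$ depend on $r,\rho$. Its $n$-th Fourier coefficient is $(1-r^2)\Theta\sum_sb_sb_{s+n}\tau^{2s+n}\ge0$, with $b_s=(D/2)_s/s!\asymp(s+1)^{D/2-1}$. If $1-r$ and $\rho$ lie in $[1/n,2/n]$, then $1-\tau\asymp1/n$ and this coefficient is $\asymp n^{d-1}$. Moreover $\int\chi(n\rho)\asymp n^{1-d}$. For $n=2^m$ only the $m$-th term of $f$ contributes to ${\cal B}_n(f)$, and we get ${\cal B}_n(f)\ge c\,m^{-1/2}$. This is not square summable. \hfill\qedsymbol

\subsection{Smoothness of $v$}\label{Asmooth}

\begin{lemma}\label{Lv}
On the admissible triples with $l,l'\le N$, $v$ is the restriction of a smooth function on $\RR^3$ with $|\partial^\alpha v|\le C_\alpha N^{-|\alpha|}$.
\end{lemma}

\begin{proof}
Put $\xi_s:=(\nu_{\gamma_s}^2-\nu_{\gamma_{s-1}}^2)/2$. On a step between $h-1$ and $h$ this equals $\pm(h+d/2-1)$. With $\beta':=\beta-(d/2-1)^2$ and $\varepsilon^2:=1/(k+\beta')$ we have
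$$
v=(1+\beta'/k)^{j/2}\ \EE\prod_s(1+\varepsilon^2\xi_s^2)^{1/2}=:(1+\beta'/k)^{j/2}\sum_{n\ge0}\varepsilon^{2n}p_n(j,l,l').
$$
We claim that, on all admissible triples, the Taylor coefficient $p_n$ is a polynomial of degree at most $4n$. Write $(1+\varepsilon^2\xi^2)^{1/2}=(1+i\varepsilon\xi)e^{-i\arctan\varepsilon\xi}$. For odd $r$ the sum $\sum_s\xi_s^r$ telescopes to a polynomial in $l,l'$ of degree $r+1\le2r$. It is therefore enough to show that $\EE\,e_n(\xi_1,\dots,\xi_j)$ is a polynomial of degree at most $2n$, where $e_n$ is the elementary symmetric function.

Given all positions except $\gamma_s$, the mean of $\xi_{s+1}-\xi_s$ is $1$. This is clear if $\gamma_{s-1}\ne\gamma_{s+1}$. Otherwise $\nu_{\gamma_s}$ takes two values $\nu\pm1$ with weights $1/(\nu\pm1)$, so its mean square is $\nu^2-1$, which gives the same result. Put $\eta_s:=\xi_s-s$. It follows that $\alpha_r:=\EE\prod_{s\in I}\eta_s$ depends only on $r=|I|$; we set $\alpha_r:=0$ for $r>j$. Denote falling factorials by $j^{\underline r}$. The Stirling number $e_m(1,\dots,j)$ is a polynomial in $j$ of degree $2m$ vanishing at $0,\dots,m-1$, so it equals $j^{\underline m}q_m(j)$ with $\deg q_m=m$. Thus
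$$
\EE\,e_n(\xi)=\sum_{r+m=n}\big(j^{\underline r}\alpha_r\big)\,(j-r)^{\underline m}\,q_m(j)/r! .
$$
We compute $j^{\underline r}\alpha_r=j^{\underline r}\,\EE[\eta_1\cdots\eta_r]$ by conditioning backwards from step $r$. Let $G(\nu)$ be a polynomial in $j,\nu,\nu'$ that is even in $\nu$, and put $F(\nu):=(\nu+\frac12-s)G(\nu+1)$, $j':=j-s+1$. By (\ref{trans}),
$$
j'\,\EE\big[\eta_sG(\nu_{\gamma_s})\,\big|\,\nu_{\gamma_{s-1}}\!=\nu\big]
=j'\,\frac{F(\nu)+F(-\nu)}2-(j'^2+\nu^2-\nu'^2)\frac{F(\nu)-F(-\nu)}{4\nu}.
$$
This is again a polynomial even in $\nu$, of degree at most $\deg G+2$. After $r$ steps we obtain a polynomial of degree at most $2r$, equal to $j^{\underline r}\alpha_r$ when $r\le j$. When $r>j=p+q$ it vanishes, as it should. Indeed, it is a sum over $r$-step paths of products containing the factors $p(\nu-q)/\nu$ and $q(\nu+p)/\nu$, and each such path uses an upward step with $p=0$ or a downward step with $q=0$. (To avoid zero denominators, take $\nu$ irrational with $p,q$ fixed and use continuity.) The claim follows.

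Parametrize the admissible triples by $x=(p,q,l-q)\in\NN_0^3$. From the definition,
$$
|p_n|\le(|x|_1+d)^{2n}\binom{j+n-1}n\qquad(n\ge1).
$$
For $1\le n\le N$, put $h:=\lceil N/n\rceil$. Then $|p_n|\le(CN^3)^n/n!$ on the grid $\{0,h,\dots,4nh\}^3$. Newton's interpolation formula extends this bound, with a larger $C$, to all complex $|x|\le20N$. Since $\varepsilon^2N^3\le C$, the function $(1+\beta'/k)^{j/2}\sum_{n\le N}\varepsilon^{2n}p_n$ is bounded there. Cauchy's estimates and a cutoff give the required bounds for it. On our triples the terms with $n>N$ add up to at most $(C/N)^N$, and this remainder can be interpolated by bump functions.
\end{proof}

\subsection{Hitting probabilities}\label{Ahit}

Let $A\le B$. In this subsection $(a,b,j)$ is an admissible triple in the \emph{enlarged box} $[A/2,4A]\times[B/2,4B]\times[J/4,4J]$. Put $X_s:=N-\gamma_s$ and $Y_s:=\nu_{\gamma_s}^2$. By (\ref{trans}), the process $(Y_s-\nu_{l'}^2)/(j-s)+s$ is a martingale for $s<j$. Hence
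\be\label{mean}
\nu_N^2-\EE Y_s=\Big(1-\frac sj\Big)(\nu_N^2-\nu_l^2)+\frac sj(\nu_N^2-\nu_{l'}^2)+s(j-s).
\ee
For $s\le j/2$ this is $\asymp N(A+s\theta)$, and at time $j-s$ it is $\asymp N(B+s\theta)$. Up to time $j/2$ the increments of the martingale are $O(N/j)$. The maximal Azuma--Hoeffding inequality \cite{Hoe} gives
\be\label{azuma}
\PP\Big(\max_{s\le T}|Y_s-\EE Y_s|\ge Ny\Big)\le2e^{-cy^2/T},\qquad1\le T\le j/2,
\ee
and the same holds for the reversed path. So a hit in $[s,2s]\cap[0,j/2]$ has probability at most $2\exp[-c(A+s\theta)^2/s]$. Summing over dyadic $s$, we find for all $T\ge0$
\be\label{hit}
\begin{array}{l}
\PP(\mbox{hit in }[T,j/2])\le Ce^{-c(A\theta+T\theta^2)},\\[4pt]
\PP(\mbox{hit in }[j/2,j-T])\le Ce^{-c(B\theta+T\theta^2)}.
\end{array}
\ee
(The summation is needed only when the bracket in the exponent is at least $1$.) We claim that
\be\label{point}
|v-w|\le Ce^{-c\mu},\qquad w\le C\mu^{1/3}.
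\ee
The first bound is (\ref{hit}) with $T=0$. For the second we may take $\mu$ small. Let $L:=\lceil A\mu^{-1/3}\rceil$, so that $L\theta\le2\mu^{2/3}$ and $L^2\le4\mu^{1/3}J$. Let $\sigma$ be the exit time of $X$ from $(0,L)$, stopped at $\lfloor j/2\rfloor$. Before $\sigma$ the drift $\vartheta$ of $X$ satisfies $|\vartheta|\le C(\theta+L/J)\le C\mu^{1/3}/L$. Then $X^2$ has drift at least $1/2$, so $\EE\sigma\le2L^2$, and in turn $\EE X_\sigma\le C\mu^{1/3}L$. A path that never hits has $X_\sigma=L$ or $\sigma=\lfloor j/2\rfloor$. By Markov's inequality each of these events has probability at most $C\mu^{1/3}$.

\subsection{Differences of the killed path sums}\label{Aheat}

Let ${\cal J}$ be the real symmetric tridiagonal matrix indexed by $0\le l\le\Lambda$, with zero diagonal and with the entry $c_lN/(2\sqrt{\nu_{l-1}\nu_l})$ between $l-1$ and $l$. Let $H_s[a,x]$ be the entries of ${\cal J}^s$, labelled by depths. On admissible triples $H=wZ$. From now on $\nabla$ is a difference of step $2$, taken only when all its points lie in the stated range.

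\begin{lemma}\label{LH}
Let $C_1\ge1$, and let $\theta_0$ be small enough in terms of $C_1$. Suppose that $T$ is an integer, $1\le R\le T\le\theta_0N$ and $T^3\le C_1RN^2$. Then, for $T/4\le s\le4T$ and $1\le a,x\le C_1\sqrt{RT}$,
$$
T^r|\nabla_s^rH_s[a,x]|+T^{r/2}|\nabla_a^rH_s[a,x]|\le C_r\,T^{-1/2}e^{CR},
$$
where $C$ does not depend on $r$.
\end{lemma}

\begin{proof}
The hypotheses give $a/N\le CR/T$. By (\ref{Z}), for even $s\le8T$,
\be\label{diag}
Z_s[a,a]=2^{-s}\binom s{s/2}\prod_{i=1}^{s/2}\frac{N^2}{\nu_{N-a}^2-i^2}=(1+s)^{-1/2}e^{O(R)},
\ee
and $H_s[a,a]\le CZ_s[a,a]$. If $T$ is bounded in terms of $r$, the lemma follows from the case $r=0$; so we may assume $T\ge r$. With $s_-:=2\lfloor T/16\rfloor$ and $s_+:=8T$ we have, for real $y$ and $T/4\le s\le4T$,
$$
|y|^s|y^2-1|^r\le C_rT^{-r}(y^{s_-}+y^{s_+}).
$$
The spectral theorem, the Cauchy--Schwarz inequality and (\ref{diag}) now bound $u_r(a):=\big({\cal J}^s({\cal J}^2-1)^r\big)[a,x]$ by $C_rT^{-r-1/2}e^{CR}$. This is the estimate for $\nabla_s^r$.

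The off-diagonal entries of ${\cal J}$ at depth $a$ are $\frac12+O(a/N)$, and their differences of order $i\ge1$ are $O(N^{-i})$. So the identity $u_{n+1}=({\cal J}^2-1)u_n$ can be written as
\be\label{ode}
\nabla^2u_n(a)=\alpha_0(a)u_{n+1}(a+2)+\alpha_1(a)u_n(a+2)+\alpha_2(a)u_n(a).
\ee
Here $\alpha_0=O(1)$ and $\alpha_1,\alpha_2=O(R/T)$, and the differences of order $i\ge1$ of all three are $O(N^{-i})$. Note that $N^{-i}\le C\min(T^{-i/2},RT^{-1-i/2})$. We deduce that
$$
|\nabla^ru_n|\le C_{r,n}R^r\,T^{-n-(r+1)/2}e^{CR}.
$$
For $r=2$ this follows from (\ref{ode}), even with $R$ in place of $R^2$. For $r=1$ it then follows from $|\nabla u|\le C(T^{-1/2}\sup|u|+T^{1/2}\sup|\nabla^2u|)$. For larger $r$ it follows by induction, taking differences of (\ref{ode}). Finally $R^r\le C_re^R$.
\end{proof}

\subsection{Proof of proposition \ref{Psymbol}}\label{Asymbol}

By Lemma \ref{Lv}, $\|v\|_K\le C_K$. Let $\theta_0$ be a small constant. We distinguish two cases.

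\medskip\noindent{\bf Case $\theta\le\theta_0$.}
All triples of the enlarged box with $a+b+j$ even are admissible. We fix a parity class. For each real $R\ge1$ we shall construct a function $w^R$ on this class such that
\be\label{approx}
|w-w^R|\le Ce^{-cR},\qquad
A^r|\nabla_a^rw^R|+B^r|\nabla_b^rw^R|+J^r|\nabla_j^rw^R|\le C_re^{CR},
\ee
with $c,C$ independent of $r$.

This will suffice. Let $\chi$ be a smooth function of $(a/A,b/B,j/J)$, equal to $1$ on the box and supported inside the enlarged box. For $|\xi_1|\le\pi A/2$, $|\xi_2|\le\pi B/2$, $|\xi_3|\le\pi J/2$ put
$$
\tilde m(\xi):=\frac1{ABJ}\sum_{a,b,j}\chi\,m\,e^{-i(\xi_1a/A+\xi_2b/B+\xi_3j/J)} .
$$
Fourier inversion extends $m$ from our parity class of the box, with $C^K$ norm at most $C\int|\tilde m|(1+|\xi|)^Kd\xi$. By (\ref{approx}) and summation by parts, $|\tilde w|\le Ce^{-cR}+C_re^{CR}(1+|\xi|)^{-r}$. Take for $R$ a large multiple of $\log(2+|\xi|)$, and then take $r$ large. We get $|\tilde w|\le C_n(1+|\xi|)^{-n}$ for every $n$, and the same holds for $\tilde v$. By (\ref{point}) we also have $|\tilde w|\le C\mu^{1/3}$ and $|\tilde w-\tilde v|\le Ce^{-c\mu}$. Geometric means of these bounds give the proposition.

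We need one more estimate. Formula (\ref{Z}) continues $Z_s[x,y]$ holomorphically, without zeros, to $|x|,|y|\le C\theta J$ and $\mathrm{dist}(s,[J/5,4J])\le J/10$. In that region the expansions $(\log\Gamma)'(u)=\log u+O(1/|u|)$ and $(\log\Gamma)''(u)=O(1/|u|)$ give
\be\label{logZ}
\begin{array}{l}
\partial_x\log Z,\ \partial_y\log Z=O(\theta),\\[6pt]
\displaystyle\partial_s\log Z=-\frac12\log\Big[\Big(1-\frac{(x-y)^2}{s^2}\Big)\frac{(\nu+\nu')^2-s^2}{4N^2}\Big]+O\Big(\frac1J\Big)=O\Big(\theta^2+\frac1J\Big).
\end{array}
\ee
We now define $w^R$.

(i) If $R\le\mu$, take $w^R:=v$. Then (\ref{approx}) follows from (\ref{point}) and Lemma \ref{Lv}.

(ii) If $R>\mu$ and $R\ge J\theta^2/100$, take $w^R:=w=H/Z$. Lemma \ref{LH} applies with $T=J$ and with $\max(1,J\theta^2/100)$ in place of $R$. It bounds the scaled differences of $H$ by $C_rJ^{-1/2}e^{CR}$. By (\ref{diag}) and (\ref{logZ}), $|1/Z|\le J^{1/2}e^{CR}$ in the complex region. Cauchy's estimates and the Leibniz rule give (\ref{approx}).

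(iii) If $\mu<R<J\theta^2/100$, put $T:=\lceil R/\theta^2\rceil\le J/50$ and $L:=C_0R/\theta$. Define
\begin{align*}
w^R&:=\sum_{1\le x\le L}H_T[a,x]\,\frac{(vZ)_{j-T}[x,b]}{Z_j[a,b]}&&\mbox{if }R\le B\theta,\\
w^R&:=\sum_{1\le x,y\le L}H_T[a,x]\,H_T[b,y]\,\frac{(vZ)_{j-2T}[x,y]}{Z_j[a,b]}&&\mbox{if }R>B\theta,
\end{align*}
where $x,y$ have the appropriate parities. The first expression is the expectation of $W$ on the event that there is no hit up to time $T$ and $X_T\le L$. In the second, the same is required also of the reversed path. By (\ref{hit}), a hit at the remaining times has probability at most $Ce^{-cR}$. By (\ref{mean}) and (\ref{azuma}), so has a violation of the conditions on the depths, if the constant $C_0$ is large. (We choose $\theta_0$ after $C_0$.) This gives the first part of (\ref{approx}).

By (\ref{logZ}), the quotients of the $Z$'s are at most $\exp[C(L\theta+T\theta^2+1)]\le e^{CR}$ on a complex neighbourhood of the enlarged box, of size proportional to $(A,B,J)$. Lemma \ref{LH} applies to the factors $H_T$, because $T^3/N^2\le T\theta^2\le2R$ and their arguments are $O(R/\theta)=O(\sqrt{RT})$. Its factor $T^{-1/2}$ compensates each sum up to a factor $C\sqrt R$. Together with Lemma \ref{Lv}, this gives the second part of (\ref{approx}).

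\medskip\noindent{\bf Case $\theta>\theta_0$.}
Now $\mu>\theta_0$, so it suffices to prove $\|v-w\|_K\le C_Ke^{-c\mu}$. Interpolation by bump functions gives the trivial bound
\be\label{triv}
\|m\|_K\le C_K(B+J)^K\sup|m| .
\ee
If the box is nonempty then $B<2A+2J$. Fix $\epsilon>0$ small in terms of $\theta_0$. If $A\ge\epsilon J$, then $B+J\le C\mu$, and (\ref{point}), (\ref{triv}) suffice.

Let $A<\epsilon J$. Then $\mu\asymp A$. Put $T:=\lceil4\epsilon J\rceil$. By inclusion--exclusion, $v-w=m_1+m_2-m_{12}+m_0$. Here $m_1,m_2,m_{12}$ are the expectations of $W$ on the events of a hit during the first $T$ steps, during the last $T$ steps, and during both. By (\ref{hit}), $|m_0|\le Ce^{-cJ}$, and (\ref{triv}) applies to it.

Fix $a$ and split the path at its first hit:
$$
m_1=\sum_{s=a}^TF_s(b,j)\,v_{j-s}[0,b].
$$
Here $F_s$ is the sum, over the paths from depth $a$ that first hit at time $s$, of $W$ times the product of the transition probabilities (\ref{trans}). This product vanishes if the path cannot be completed. The function $F_s$ is rational in $b,j$. At a point of the box the initial drift $\vartheta_*$ lies in $[c\theta_0,1]$. For complex $(b,j)$ within $\epsilon J$ of that point, all the drifts during the first $T$ steps are $\vartheta_*+O(\epsilon)$. A path that ends with its first hit has more upward than downward steps. Therefore
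$$
|F_s|\le C\big(1-\vartheta_*^2+C\epsilon\big)^{s/2}\le Ce^{-cs}.
$$
By Cauchy's estimates, Lemma \ref{Lv} and a cutoff, $m_1$ extends for each $a$ to a function of $(b/B,j/J)$ with $C^K$ norm at most $C_Ke^{-cA}$. Gluing with bump functions in $a$ gives $\|m_1\|_K\le C_KA^Ke^{-cA}$.

The terms $m_2,m_{12}$ vanish unless $B\le T$. In that case we fix both $a$ and $b$, and let only $j$ be complex. The drifts during the first $T$ steps of the reversed path are also $\vartheta_*+O(\epsilon)$. So the same argument applies to $m_2$. It applies to $m_{12}$ after splitting at the first hit and reversing the rest of the path. We get $\|m_2\|_K+\|m_{12}\|_K\le C_KB^Ke^{-cB}$, which completes the proof. \hfill\qedsymbol

\subsection{Summation over dyadic blocks}\label{Asum}

Let ${\sf h}:=\sum_lh_l\Pi_l$, where $h_0:=0$ and $h_l-h_{l-1}:=\min(1,4l/N)$. For an operator $Y$ put $Y(\sigma):=e^{-i\sigma{\sf h}}Ye^{i\sigma{\sf h}}$.

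\begin{lemma}\label{Lcomm}
If $g,g'$ are polynomials on $S^d$ of degrees at most $n,n'\ge1$, then
$$
\|[g(\sigma),g']\|\le C|\sigma|\,\frac{nn'}N\,\|g\|_\infty\|g'\|_\infty .
$$
\end{lemma}

\begin{proof}
We begin with the coordinates. Write $t^i=t^i_++t^i_-$, where $t^i_\pm$ changes $l$ by $\pm1$. On harmonic polynomials of degree $l$ one has $t^i_-=\partial_i/2\nu_l$ and $t^i_+=x^i-|x|^2\partial_i/2\nu_l$. Hence, on $V_l$,
$$
2\nu_l\,[t^i_-,t^{i'}]=\delta^{ii'}-2t^it^{i'}_--2t^i_-t^{i'}_++2t^i_-t^{i'}_- .
$$
Since $[t^i,t^{i'}]=0$, we get $\|[t^i_\pm,t^{i'}]\Pi_l\|\le C/(l+1)$. On $V_{l-1}\oplus V_l\oplus V_{l+1}$ we have $t^i(\sigma)=e^{-i\tau}t^i_++e^{i\tau}t^i_-+O(|\sigma|/N)$, with $\tau=\sigma\min(1,4l/N)$. Thus $\|[t^i(\sigma),t^{i'}]\Pi_l\|\le C|\sigma|/N$. The commutator changes $l$ by at most $2$, so $\|[t^i(\sigma),t^{i'}]\|\le C|\sigma|/N$.

The lemma now follows from two applications of the inequality
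\be\label{opB}
\|[g,Y]\|\le Cn\|g\|_\infty\,\eta,\qquad\eta:=\max_i\|[t^i,Y]\|,
\ee
valid for bounded $Y$ (compare \cite{NP}). To prove it, extend $g$ to $\RR^D$ with $|\partial^\alpha g|\le C_\alpha n^{|\alpha|}\|g\|_\infty$, using (F3). Note that $\|[e^{i\xi\cdot t},Y]\|\le C|\xi|\eta$. Write $\Phi(|x|)=\int F(\xi)e^{i\xi\cdot x}d\xi$ and put $Y_0:=\int F(\xi)e^{in\xi\cdot t}Ye^{-in\xi\cdot t}d\xi$. Then $\|Y-Y_0\|\le Cn\eta$ and $\|[t^i,Y_0]\|\le C\eta$, and $Y_0$ enlarges supports by at most $2/n$. Split $g=\sum g_\alpha$ with a smooth partition of unity at scale $1/n$. Fourier inversion gives $\|[g_\alpha,Y_0]\|\le Cn\|g\|_\infty\eta$. These commutators act within balls of radius $C/n$ that have bounded overlap, so their sum obeys the same bound.
\end{proof}

Put $E_A:=\sum_{A\le a<2A}\Pi_{N-a}$ and $U_n:=\sum_A\sum_{A\le a<2A}e^{ina/A}\Pi_{N-a}$, where $\Pi_l:=0$ for $l<0$.

\begin{lemma}\label{Lsum}
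Let the sums below run over any set of pairs $A\le B$, or over the indices that occur in them, and let $|\epsilon_{AB}|\le1$.

{\rm(a)} For bounded functions $g_A$, \ $\|\sum\epsilon_{AB}E_Bg_AE_A\|^2\le\sum_A\|g_A\|_\infty^2$.

{\rm(b)} Let $\lambda\in2^\ZZ$ satisfy $1\le\lambda AB\le\sqrt{NB}$ for all the pairs. If the $g_J$ are polynomials of degree at most $2\max(J,N^{1/3})$, then
$$
\Big\|\sum\epsilon_{AB}E_B\,g_{\lambda AB}\,E_A\Big\|^2\le C\sum_J\|g_J\|_\infty^2 ,
$$
with $C$ independent of $\lambda$.
\end{lemma}

\begin{proof}
(a) For fixed $A$ the sum over $B$ has norm at most $\|g_A\|_\infty$. Apply the Cauchy--Schwarz inequality.

(b) The pairs with $B<16A$ lie on four block diagonals, each of norm at most $\sup\|g_J\|_\infty$. Each of the boundedly many values $B>N/4$ is covered by (a). So let $16A\le B\le N/4$. Choose a real $\chi\in C_c^\infty(\frac14,4)$ equal to $1$ on $[\frac12,2]$, write $\chi(x)=\int F(\sigma)e^{i\sigma x}d\sigma$, and put
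$$
G_B(g):=\int F(\sigma)\,g(\sigma/B)\,d\sigma=\sum_{l,l'}\chi\Big(\frac{h_l-h_{l'}}B\Big)\Pi_{l'}g\Pi_l .
$$
Then $E_BgE_A=E_BG_B(g)E_A$. Let $\psi_A:=E_A\psi$. We first show that
\be\label{LP}
\sum_{B\ge16A}\|G_B(g)^\dagger\psi_A\|^2\le C\|g\|_\infty^2\|\psi_A\|^2 .
\ee
The multiplier in $\Pi_lG_B(g)^\dagger\Pi_{N-a}$ is $\chi((y+a)/B)$, with $y=l-N$. Multiply it by a cutoff in $a/A$ supported in $(0,3)$ and expand in a Fourier series. For $A\le a<2A$ we get $\sum_n\chi_{n,B}(y)e^{ina/A}$, where $|\chi_{n,B}|\le C/(1+n^2)$ and $\chi_{n,B}$ is supported in $[B/16,4B]$. Thus
$$
G_B(g)^\dagger\psi_A=\sum_n\sum_l\chi_{n,B}(l-N)\,\Pi_l\,g^*\,U_n\psi_A .
$$
The supports have bounded overlap as $B$ varies, so Minkowski's inequality gives (\ref{LP}).

Put $G_{AB}:=G_B(g_{\lambda AB})$. The square of the norm of our operator applied to $\psi$ is at most
\begin{align*}
\sum_B\Big\|\sum_A\epsilon_{AB}G_{AB}\psi_A\Big\|^2\le{}&\sum_{B,A,A'}\big|\langle G_{AB}^\dagger\psi_{A'},G_{A'B}^\dagger\psi_A\rangle\big|\\
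&+\sum_{B,A,A'}\big\|[G_{A'B}^\dagger,G_{AB}]\big\|\,\|\psi_A\|\,\|\psi_{A'}\| .
\end{align*}
The first sum is at most $\sum_{B,A,A'}\|G_{A'B}^\dagger\psi_A\|^2$. We use $J=\lambda A'B$ in place of $A'$ and sum over $B$ by (\ref{LP}). The result is at most $C\|\psi\|^2\sum_J\|g_J\|_\infty^2$. By Lemma \ref{Lcomm} the second sum is at most
$$
C\sup_J\|g_J\|_\infty^2\ \sum_B\Big(\sum_A\frac{\lambda AB+N^{1/3}}{\sqrt{NB}}\,\|\psi_A\|\Big)^2 .
$$
The entries $\lambda AB/\sqrt{NB}$ are at most $1$ and geometric in each index, so their row and column sums are bounded. The entries $N^{1/3}/\sqrt{NB}$ have square sum $O(N^{-1/3}\log N)$. Hence the sum over $B$ is at most $C\|\psi\|^2$.
\end{proof}

\subsection{Proof of proposition \ref{Pnorm}: upper bounds}\label{Aupper}

Fix $K:=d+5$. On a box, expand an extension of $m$ in a Fourier series in $(a/A,b/B,j/J)$. On each parity class we get
\be\label{block}
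T_{ABJ}(m):=E_B\,\Op(m)(f^J)\,E_A=\sum_{n\in\ZZ^3}m_n\,U_{n_2}E_B\,f^{J,n_3}\,E_AU_{n_1},
\ee
where $|m_n|\le C\|m\|_K(1+|n|)^{-K}$ and $f^{J,n}:=\sum_je^{inj/J}(f^J)_j$. The parity projections commute with the $E_A$ and are left understood. By (F1), $\|f^{J,n}\|_\infty\le C(1+|n|)^{d+1}\|f^J\|_\infty$. In particular
\be\label{oneblock}
\|T_{ABJ}(m)\|\le C\|m\|_K\|f^J\|_\infty .
\ee
In the same way, by Lemma \ref{Lv}, we can expand $v$ in a single rapidly convergent Fourier series in $(l,l',j)/N$. This shows that $\|\Op(v)g\|\le C\|g\|_\infty$. It also shows that Lemma \ref{Lsum} remains true, up to a constant, when each $g$ on the left is replaced by $\Op(v)g$.

Let $\|f\|_\omega\le1$; for (\ref{normB}) we take $\omega\equiv1$. Let $\Xi$ denote the right-hand side of (\ref{normA}) or of (\ref{normB}), respectively. Since $w=v$ for $j=0$,
$$
\hat f_\Lambda=\Op(v)f+\sum_{A,B,J}T_{ABJ}(w-v).
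$$
Only $A,B>(M+1)/2$ contribute to $\hat f_{\Lambda,M}$. By taking adjoints, it suffices to bound the sum over a set of such pairs with $A\le B$.

Consider first the pairs with $A^2B\ge N$. For these $\sum_J\mu^{-1/6}\le C(A^2B/N)^{-1/12}$. This matrix has bounded row and column sums. By Proposition \ref{Psymbol} and (\ref{oneblock}), these pairs contribute $O(1)$.

In the remaining pairs, $A$ and $B$ lie between $(M+1)/2$ and $4N/(M+1)^2$. So each of $A$ and $AB$ takes $O(\log(2+N/(M+1)^3))$ values. Let $N_*$ be the largest power of $2$ smaller than $N$. Then $\mu<1$ means $AB<J\le N_*/A$, and
\be\label{split}
\begin{array}{rl}
\displaystyle\sum_JT_{ABJ}(w-v)={}&\displaystyle\sum_{J:\,\mu\ge1}T_{ABJ}(w-v)+\sum_{J:\,\mu<1}T_{ABJ}(w)\\[14pt]
&-\,E_B\,\Op(v)\big(S_{N_*/A}f-S_{AB}f\big)\,E_A .
\end{array}
\ee
The multipliers in the first two sums have $\|\cdot\|_K\le C\min(\mu,1/\mu)^{1/6}$. We insert (\ref{block}), and sum over the pairs with $n$ and $\mu$ fixed.
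\begin{itemize}
\item If $J\le\sqrt{NB}$, then $J=AB/\mu$, and Lemma \ref{Lsum}(b) applies.
\item If $J>\sqrt{NB}$, then $J=\mu N/A$, and Lemma \ref{Lsum}(a) applies.
\end{itemize}
By (F2), $\|f^J\|_\infty\le C\omega(1/J)$. The sum of $\omega(1/J)^2$ over the $J$ that occur is at most $C\Xi$: for (\ref{normA}) by comparison with the integral, and for (\ref{normB}) by counting. The sums over $n$ and over the geometric sequences of values of $\mu$ converge. So these terms contribute $O(\Xi^{1/2})$.

For the last term of (\ref{split}), put $X:=N^{1/3}$ and write
$$
S_{N_*/A}f-S_{AB}f=(S_{N_*/A}-S_X)f-(S_{AB}-S_X)f .
$$
Apply Lemma \ref{Lsum}(a) to the first part. Apply Lemma \ref{Lsum}(b) with $\lambda=1$ to the second; this is allowed because $A^2B<N$. We have $\|(S_J-S_X)f\|_\infty\le C[\omega(1/J)+\omega(1/X)]$, and by monotonicity $\omega(1/X)^2\log N\le3\int_{1/X}^1\omega(\delta)^2d\delta/\delta$. So this term also contributes $O(\Xi^{1/2})$. \hfill\qedsymbol

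\subsection{Proof of proposition \ref{Pnorm}: lower bounds}\label{Alower}

Let $\epsilon$ be a small power of $2$, and let $A$ be the smallest power of $2$ with $A\ge\max(\epsilon^{-2},M+1)$. Let $B$ run over the numbers $A\epsilon^{-3n}$, $n\ge1$, such that $AB^2\le\epsilon^2N$. In the coordinates $\rho,\varphi$ of section \ref{obstr}, put $g_B:=g_B'-g_B''$, where
$$
g_B':=e^{-\frac{3i}2(B-A)\varphi}\,\Phi(\epsilon AB\rho),\qquad
g_B'':=e^{-\frac{3i}2(B-A)\varphi}\,\Phi(AB\rho/\epsilon).
$$
We show that the block $(A,B)$ retains $g_B'$ and loses $g_B''$. Put $J_1:=AB/\epsilon$. The Lipschitz constants of $g_B'$ and $g_B''$ are $O(\epsilon AB)$ and $O(J_1)$, and $g_B''$ is supported within $O(1/J_1)$ of a great circle. So (F2) gives
$$
\|(g_B')^J\|_\infty\le C\min(1,\epsilon AB/J),\qquad\|(g_B'')^J\|_\infty\le C\min(J/J_1,J_1/J).
$$
By Proposition \ref{Psymbol}, Lemma \ref{Lv} and the identity $v_0(l,l)=1$,
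$$
\|w-1\|_K\le C\Big(\frac J{AB}\Big)^{1/6}+C\,\frac{B+J}N,\qquad
\|w\|_K\le C\Big(\frac{AB}J+\frac{AJ}N\Big)^{1/6}.
$$
We sum (\ref{oneblock}) over $J$, using $AB\le N^{2/3}$ and $AJ_1\le\epsilon N$. With $C$ independent of $\epsilon$, we obtain
\be\label{keep}
\big\|E_B\big(\widehat{(g_B)}_\Lambda-g_B'\big)E_A\big\|\le C\epsilon^{1/6}+CN^{-1/3}\log N .
\ee

For $X=A$ or $X=B$, put $m:=N-3X/2$, and let $\psi_X$ be the unit vector obtained by normalizing $e^{im\varphi}\Phi(\rho\sqrt{\epsilon NA})$. Then $g_B'\psi_A=\psi_B$. The vector $\psi_X$ has only components with $l\ge m$. Its Dirichlet integral is
$$
\sum_ll(l+d-1)\|\Pi_l\psi_X\|^2\le m^2\Big(1+\frac C{\epsilon NA}\Big)+C\epsilon NA\le m^2+C\epsilon NA .
$$
Since $l(l+d-1)-m^2\ge N(l-m)$, Markov's inequality gives $\|\psi_X-E_X\psi_X\|^2\le C\epsilon$. We now fix $\epsilon$ small enough. By (\ref{keep}), for large $N$,
\be\label{half}
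\big|\big\langle E_B\psi_B,\widehat{(g_B)}_\Lambda E_A\psi_A\big\rangle\big|\ge\tfrac12 .
\ee

Let $f:=\sum_B\omega(1/AB)\,g_B$. The $g_B$ have disjoint supports, are bounded by $1$, and have Lipschitz constants $O(AB)$. Concavity gives $\omega(1/AB)\min(1,AB\delta)\le\omega(\delta)$, so $\|f\|_\omega\le C$. By equivariance under the rotations in $\varphi$, only the term $g_B$ contributes to the matrix element of $\hat f_\Lambda$ between $E_A\psi_A$ and $E_B\psi_B$. All these vectors lie in the range of $P_{\Lambda-M}$. Bessel's inequality and (\ref{half}) give
$$
\|\hat f_{\Lambda,M}\|^2\ge\frac14\sum_B\omega(1/AB)^2 .
$$
For $M=0$, $A$ is a constant and $B$ runs over a geometric progression up to order $\sqrt N$. By monotonicity and concavity of $\omega$, the sum is then at least $c\int_{1/\Lambda}^1\omega(\delta)^2d\delta/\delta$. For $\omega\equiv1$ and any $M$, the sum is at least $c\log(\Lambda/(M+1)^3)-C$. Together with the lower bound $1$ given by $f=1$, this proves (\ref{normA}) and (\ref{normB}). \hfill\qedsymbol

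\end{document}
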